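\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fw}{\mathfrak w}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\En}{\operatorname{Energy}}

\title{A short construction of random walk reflected off of infinity}
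\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GG$ be an infinite connected graph with conductances, not necessarily locally finite. Gwynne and Sung proved that, for large enough jump rates, the continuous time random walk on $\GG$ can be continued beyond its explosion time in exactly one way so that it is recurrent and hits finite sets according to energy-minimizing harmonic measure. We give a short proof of their theorem.

We run the ordinary random walk on a finite subgraph, record when it arrives at and departs from each vertex, and take a subsequential limit of these times as the subgraph grows. The argument gives an explicit sufficient condition on the rates. It also yields the Aldous--Broder description of the free spanning forest in a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

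\subsection{Overview}
\label{sec-overview}

Fix a connected graph $\GG$ with countably infinite vertex set $\VV$ and a conductance $\fc(x,y)=\fc(y,x)>0$ on each edge.\footnote{Parallel edges are merged by adding their conductances. We exclude self-loops, since Property~\eqref{item-step} below cannot hold at a vertex which has one.} Adjacency is denoted by $x\sim y$, and we put $\fc(x,y)=0$ for non-adjacent pairs. Degrees may be infinite. Our only assumption is that
\[
\pi(x):=\sum_{y\in\VV}\fc(x,y)<\infty,\quad\forall x\in\VV .
\]
Given a \textbf{rate function} $\fw:\VV\to(0,\infty)$, the continuous time random walk waits at $x$ for an exponential time of rate $\fw(x)$ and then moves to $y$ with probability $\fc(x,y)/\pi(x)$. On a transient graph with rapidly growing rates, it escapes to $\infty$ in finite time.

Gwynne and Sung~\cite{GS} constructed and characterized a canonical continuation, the \textbf{random walk reflected off of $\infty$}. They applied it to free spanning forests and to Tutte embeddings of planar maps with infinitely many ends. Its relationship with random interlacements was then studied by Yu~\cite{Yu}.

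The construction in~\cite[Sections 2 and 3]{GS} has several layers. Energy-minimizing harmonic measure is defined by a Hilbert space projection and used to define a sequence of auxiliary Markov chains. These chains are shown to be consistent, coupled, and merged into one walk indexed by a random totally ordered set. The rates are chosen by a Borel--Cantelli argument. Finally, the Markov property is obtained from the convergence of conditional laws on a space of measurable paths.

The purpose of this paper is to give a proof which needs none of these layers. It rests on two observations.
\begin{itemize}
\item If the measure $\pi/\fw$ has finite mass, then the \emph{ordinary} random walks on finite subgraphs of $\GG$ satisfy bounds which are uniform in the subgraph, simply because they are all reversible with respect to this measure.
\item A path is described by the endpoints of the time intervals which it spends at each vertex. In these coordinates tightness is a first moment bound, and each required property passes directly to the limit. We never have to say what the walk does at $\infty$: it is at $\infty$ at the times which no interval covers.
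\end{itemize}

\begin{remark} \label{remark-exhaustion}
Obtaining a reflected process by exhausting the state space is an old idea. Burdzy and Chen~\cite{BC} proved the convergence of reflecting Brownian motions in increasing domains. Closest in spirit to our argument is the work of Georgakopoulos and Kolesko~\cite{GK}, who construct Brownian motion on graph-like continua of finite length as a limit of Brownian motions on finite subgraphs, using tightness in a space of continuous paths. Keller, M\"unch, and Wojciechowski~\cite[Theorem 3.1]{KMW} show that the semigroups of the finite chains used below converge to the Neumann semigroup of $\GG$. This semigroup belongs to the reflected Dirichlet form, whose theory~\cite{Sil,CF} gives another route to the process; see~\cite[Section 3.6]{GS}. We use none of these results. Our contribution is to take the limit at the level of arrival and departure times, so that the sample paths and the hitting distributions come with it.
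\end{remark}

\subsection{Existence and uniqueness}
\label{sec-statement}

The behavior of the walk at $\infty$ is specified through the following functions.

\begin{defn} \label{def-energy}
The \textbf{Dirichlet energy} of $f:\VV\to\RR$ is the sum over unoriented edges
\[
\En(f):=\sum_{\{x,y\}}\fc(x,y)(f(x)-f(y))^2 .
\]
For a finite non-empty set $\cA\subset\VV$ and $\phi:\cA\to\RR$, the \textbf{energy-minimizing extension} $h^\phi$ is the function of least energy among all extensions of $\phi$ to $\VV$.
\end{defn}

We will see in Lemma~\ref{lem-harmonic} that $h^\phi$ exists and is unique.

\begin{thm} \label{thm-main}
Suppose that the rate function satisfies
\begin{equation} \label{eqn-summable}
\sum_{x\in\VV}\frac{\pi(x)}{\fw(x)}<\infty .
\end{equation}
Then there is a process $X:[0,\infty)\to\VV\cup\{\infty\}$, with law $\PP_z$ when started from $X_0=z$, such that the following hold under $\PP_z$ for every $z\in\VV$.
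\begin{enumerate}[(i)]
\item \label{item-fixed} \textit{(Fixed times).} For each $t\geq0$, a.s.\ $X_t$ is a vertex and $X$ is constant on a neighborhood of $t$ in $[0,\infty)$.
\item \label{item-right} \textit{(Right continuity).} Almost surely, whenever $X_t$ is a vertex, $X$ is constant on $[t,t+\ep]$ for some $\ep>0$.
\item \label{item-step} \textit{(First step).} The time $\sigma:=\min\{t>0:X_t\neq z\}$ is exponential with rate $\fw(z)$ and is independent of $X_\sigma$, and $\PP_z[X_\sigma=y]=\fc(z,y)/\pi(z)$ for $y\sim z$.
\item \label{item-markov} \textit{(Markov property).} Let $t\geq 0$ and $x\in\VV$. Given $\{X_s\}_{s\leq t}$, the process $\{X_{t+s}\}_{s\geq0}$ has law $\PP_x$ on the event $\{X_t=x\}$.
\item \label{item-rec} \textit{(Recurrence).} The set $\{t:X_t=z\}$ is a.s.\ unbounded.
\item \label{item-hit} \textit{(Hitting distributions).} For each finite non-empty $\cA\subset\VV$ and each $\phi:\cA\to\RR$, the time $\tau_\cA:=\min\{t\geq0:X_t\in\cA\}$ satisfies $\EE_z[\phi(X_{\tau_\cA})]=h^\phi(z)$.
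\end{enumerate}
Moreover, for any rate function, at most one family of laws $\{\PP_z\}_{z\in\VV}$ has these properties.
\end{thm}

Laws are defined on the $\sigma$-algebra generated by the coordinates $X_t$. As the notation indicates, Properties~\eqref{item-step} and~\eqref{item-hit} include the assertion that the minima a.s.\ exist.

Theorem~\ref{thm-main} contains~\cite[Theorem 1.6]{GS}, which asserts the same conclusion for all $\fw\geq\fw_*$, for some unspecified function $\fw_*$. Indeed, if $x_1,x_2,\dots$ is an enumeration of $\VV$ and $\fw_*(x_i):=2^i\pi(x_i)$, then every $\fw\geq\fw_*$ satisfies~\eqref{eqn-summable}.

\begin{remark} \label{remark-credit}
No result of~\cite{GS} is assumed here, but we keep three of its ideas. The lower semicontinuity argument in Lemma~\ref{lem-harmonic} is that of~\cite[Proposition 2.5]{GS}; we use it to produce the minimizer as well. The first holding time is also used to rule out a jump at a fixed time in~\cite[Lemma 3.7]{GS}. Lastly, our proof of uniqueness is a pared-down version of the one in~\cite[Section 3.4]{GS}. It deletes the time spent outside a finite set, a classical device for countable Markov chains~\cite{Fre}. The main simplification is in the proof of existence. Its price is an appeal to compactness in place of an explicit coupling.
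\end{remark}

\subsection{The Aldous--Broder algorithm}
\label{sec-ab0}

The \textbf{$\fc$-spanning tree} of a finite connected graph is a spanning tree chosen with probability proportional to the product of its conductances. The \textbf{$\fc$-free spanning forest} of $\GG$ is the weak limit of the $\fc$-spanning trees of finite connected subgraphs increasing to $\GG$~\cite[Section 10.1]{LP}. To illustrate how our construction gives access to the paths of $X$, we also reprove~\cite[Theorem 1.15]{GS}.

\begin{prop} \label{prop-ab}
Suppose that $\GG$ is locally finite and that~\eqref{eqn-summable} holds. Let $X$ be the process constructed in Section~\ref{sec-limit}, started from $z$. Almost surely, each $x\neq z$ has a neighbor $p(x)$ at which $X$ sits throughout some time interval ending at the first hitting time of $x$. The set of edges $\{\{p(x),x\}:x\neq z\}$ has the law of the $\fc$-free spanning forest.
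\end{prop}

Section~\ref{sec-finite} contains two lemmas about finite graphs. Theorem~\ref{thm-main} is proved in Section~\ref{sec-rw}, and Proposition~\ref{prop-ab} in Section~\ref{sec-ab}.

\section{Random walk on finite subgraphs}
\label{sec-finite}

In this section we introduce the approximating walks. We bound them uniformly in Section~\ref{sec-bounds} and find the limit of their hitting distributions in Section~\ref{sec-harmonic}.

Assume~\eqref{eqn-summable}, so that $m(x):=\pi(x)/\fw(x)$ defines a finite measure on $\VV$. Choose finite sets $\VV_n\uparrow\VV$, each with at least two elements, which induce connected subgraphs $\GG_n$. Let $X^n$ be the right-continuous Markov chain on $\VV_n$ which jumps from $x$ to $y$ at rate $\fc(x,y)/m(x)$. It is irreducible, and reversible with respect to $m|_{\VV_n}$. Put $\pi_n(x):=\sum_{y\in\VV_n}\fc(x,y)$. The jump chain of $X^n$ is the random walk on $\GG_n$, with transition probabilities $\fc(x,y)/\pi_n(x)$, and the total jump rate at $x$ is
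\[
\fw_n(x):=\pi_n(x)/m(x)\uparrow\fw(x)\quad\text{as }n\to\infty .
\]

For $x\in\VV_n$ and $k\geq1$, let $[a^n_{x,k},b^n_{x,k})$ be the time interval occupied by the $k$th visit of $X^n$ to $x$. We call these arrival and departure times the \textbf{endpoints} of $X^n$. They determine the path. For $x\notin\VV_n$ we set $a^n_{x,k}=b^n_{x,k}=0$. We use $\PP_z$ to indicate the starting point of $X^n$ too, and always take $n$ large enough that $\VV_n$ contains the finitely many vertices under discussion.

\subsection{Uniform bounds}
\label{sec-bounds}

The three bounds below will show, respectively, that the limiting process is at a vertex at a fixed time, that it visits every vertex infinitely often, and that it does not jump at a fixed time.

\begin{lem} \label{lem-bounds}
Let $z,x\in\VV$, $k\geq1$, and $0<\ep<t$.
\begin{enumerate}[(a)]
\item \label{bound-mass} $\PP_z[X^n_t=x]\leq m(x)/m(z)$.
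\item \label{bound-tight} $\limsup_{n\to\infty}\EE_z[b^n_{x,k}]<\infty$.
\item \label{bound-density} Each endpoint of $X^n$ lies in $(t-\ep,t+\ep)$ with $\PP_z$-probability at most $2\ep\fw(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Reversibility gives $m(z)\PP_z[X^n_t=x]=m(x)\PP_x[X^n_t=z]\leq m(x)$, which is~\eqref{bound-mass}.

For~\eqref{bound-tight}, cut $X^n$ into i.i.d.\ excursions at its successive arrivals at $z$. For an irreducible finite chain, the mean return time to a state is the reciprocal of the product of its stationary probability and its jump rate~\cite[Theorem 3.5.3]{Nor}. So an excursion has mean duration $m(\VV_n)/\pi_n(z)$. Fix a simple path from $z$ to $x$, and let $q>0$ be the probability that the random walk on $\GG$ begins by following it ($q=1$ if $x=z$). Once $\VV_n$ contains this path, each excursion visits $x$ with probability at least $q$, because $\pi_n\leq\pi$. The expected number of excursions until $k$ of them have visited $x$ is then at most $k/q$. By Wald's identity,
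\[
\EE_z[b^n_{x,k}]\leq\frac kq\cdot\frac{m(\VV)}{\pi_n(z)} ,
\]
and the right side is non-increasing in $n$.

For~\eqref{bound-density}, every endpoint other than $a^n_{z,1}=0$ is the sum of the first holding time and an independent random variable. It therefore has a density bounded by $\fw_n(z)\leq\fw(z)$.
\end{proof}

\subsection{Hitting distributions}
\label{sec-harmonic}

\begin{lem} \label{lem-harmonic}
Let $\cA\subset\VV$ be finite and non-empty and let $\phi:\cA\to\RR$. Let $h_n(x)$ be the $\PP_x$-expectation of $\phi$ at the first vertex of $\cA$ visited by $X^n$. Then $\phi$ has a unique energy-minimizing extension $h^\phi$, and $h_n\to h^\phi$ pointwise.
\end{lem}
\begin{proof}
Write $\En_n$ for the energy on $\GG_n$, and let $f$ be any extension of $\phi$ to $\VV$. The function $h_n$ is harmonic for $\GG_n$ off $\cA$, and $f-h_n$ vanishes on $\cA$. Summation by parts therefore gives $\En_n(f)=\En_n(h_n)+\En_n(f-h_n)$, so $\En_n(h_n)\leq\En(f)$. Since $|h_n|\leq\max|\phi|$, every subsequence of $\{h_n\}$ has a further subsequence with a pointwise limit $h$. By Fatou's lemma $\En(h)\leq\En(f)$, so every such $h$ is a minimizer.

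It remains to show that any two minimizers $h,g$ agree. Their energy is finite, since the extension of $\phi$ by zero has finite energy. By the parallelogram law,
\[
\En\Big(\frac{h-g}2\Big)=\frac{\En(h)+\En(g)}2-\En\Big(\frac{h+g}2\Big)\leq0 .
\]
Thus $h-g$ is constant on the connected graph $\GG$, and it vanishes on $\cA$.
\end{proof}

\section{Construction and characterization of the reflected walk}
\label{sec-rw}

We define $X$ in Section~\ref{sec-limit} and verify its six properties in Section~\ref{sec-existence}. Section~\ref{sec-uniqueness}, which does not use the construction, proves uniqueness.

We need three textbook facts about random elements of a Polish space~\cite[Theorems 5.1, 6.7, and 2.1]{Bil}. A tight sequence has a subsequence which converges in law (Prokhorov). A sequence which converges in law can be coupled so as to converge a.s.\ (Skorokhod). If $\xi_n\to\xi$ in law and $F$ is closed, then $\PP[\xi\in F]\geq\limsup_n\PP[\xi_n\in F]$ (portmanteau).

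\subsection{The limit of the arrival and departure times}
\label{sec-limit}

View the array of endpoints of $X^n$ as a random element of the countable product $([0,\infty)^2)^{\VV\times\NN}$. By Lemma~\ref{lem-bounds}\eqref{bound-tight}, each coordinate is tight under $\PP_z$, and hence so is the array. Prokhorov's theorem and a diagonal argument give one subsequence $\cN$ along which the arrays converge in law for every starting point $z$. \emph{From now on, limits involving $X^n$ are taken along $\cN$.} For each $z$, we use Skorokhod's theorem to couple the walks so that a.s.
\begin{equation} \label{eqn-conv}
a^n_{x,k}\to a_{x,k}<\infty\quad\text{and}\quad b^n_{x,k}\to b_{x,k}<\infty,\qquad\forall x\in\VV,\ \forall k\geq1 .
\end{equation}

For each $x$, the lengths $\{b^n_{x,k}-a^n_{x,k}\}_{k\geq1}$ are i.i.d.\ exponential with rate $\fw_n(x)$, so their limits are i.i.d.\ exponential with rate $\fw(x)$. Weak inequalities between endpoints also survive the limit. Thus $a_{z,1}=0$ and $b_{x,k}\leq a_{x,k+1}$, and for $(x,k)\neq(y,j)$ either $b_{x,k}\leq a_{y,j}$ or $b_{y,j}\leq a_{x,k}$. It follows that a.s.
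\begin{equation} \label{eqn-intervals}
\text{the intervals $[a_{x,k},b_{x,k})$ are non-empty and disjoint, and $\lim_{k\to\infty}a_{x,k}=\infty$ for each $x$.}
\end{equation}
We can therefore define a process with $X_0=z$ by
\begin{equation} \label{eqn-def}
X_t:=\begin{cases}x&\text{if $t\in[a_{x,k},b_{x,k})$ for some $k$,}\\ \infty&\text{if $t$ lies in none of the intervals.}\end{cases}
\end{equation}

\subsection{Proof of existence}
\label{sec-existence}

\begin{proof}[Proof of Theorem~\ref{thm-main}, existence]
Let $X$ be as in~\eqref{eqn-def}. Properties~\eqref{item-right} and~\eqref{item-rec} can be read off from~\eqref{eqn-intervals}. We check the other four.
\medskip

\noindent\textit{Property~\eqref{item-fixed}: Fixed times.}
We prove in addition that for each $t\geq0$,
\begin{equation} \label{eqn-fixed}
\text{a.s.\ $X^n_t=X_t$ for all large $n$.}
\end{equation}
Both claims are clear for $t=0$, so let $t>0$. By Lemma~\ref{lem-bounds}\eqref{bound-density} and Fatou's lemma, a given limiting endpoint equals $t$ with probability at most $2\ep\fw(z)$ for every small $\ep$. So a.s.\ none of them equals $t$.

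Given $x$, choose $K$ with $a_{x,K}>t$. For large $n$, each of the endpoints $a^n_{x,k},b^n_{x,k}$ with $k\leq K$ lies on the same side of $t$ as its limit. Hence a.s.\ $\one_{\{X^n_t=x\}}\to\one_{\{X_t=x\}}$ for every $x$. The bound in Lemma~\ref{lem-bounds}\eqref{bound-mass} is summable in $x$, so dominated convergence gives
\[
\PP_z[X_t\in\VV]=\sum_{x\in\VV}\lim_{n}\PP_z[X^n_t=x]=\lim_{n}\sum_{x\in\VV}\PP_z[X^n_t=x]=1 .
\]
Thus $t$ a.s.\ lies in one of the open intervals $(a_{x,k},b_{x,k})$, and both claims follow.
\medskip

\noindent\textit{Property~\eqref{item-step}: First step.}
For $y\sim z$ and $s\geq0$, let $F_{y,s}:=\{a_{y,1}=b_{z,1}\geq s\}$. This is a closed condition on the array. For $X^n$, it says that the first jump goes to $y$ and happens no earlier than time $s$. By the portmanteau theorem,
\begin{equation} \label{eqn-step}
\PP_z[F_{y,s}]\geq\lim_n\frac{\fc(z,y)}{\pi_n(z)}e^{-\fw_n(z)s}=\frac{\fc(z,y)}{\pi(z)}e^{-\fw(z)s} .
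\end{equation}
On $F_{y,s}$ we have $\sigma=b_{z,1}$ and $X_\sigma=y$. So, as $y$ varies, these events are disjoint subsets of $\{b_{z,1}\geq s\}$. The latter event has probability $e^{-\fw(z)s}$, which is the sum over $y$ of the lower bounds in~\eqref{eqn-step}. Therefore~\eqref{eqn-step} is an equality. Taking $s=0$ shows that a.s.\ $\sigma$ exists and $X_\sigma\sim z$, and general $s$ gives the required joint law.
\medskip

\noindent\textit{Property~\eqref{item-markov}: Markov property.}
For times $0=t_0<t_1<\dots<t_r$ and vertices $z=x_0,x_1,\dots,x_r$, the identity
\[
\PP_z[X_{t_1}=x_1,\dots,X_{t_r}=x_r]=\prod_{i=1}^r\PP_{x_{i-1}}[X_{t_i-t_{i-1}}=x_i]
\]
holds with $X^n$ in place of $X$. It passes to the limit by~\eqref{eqn-fixed}, since $\cN$ is the same for all starting points. As $X_t\in\VV$ a.s.\ for each $t$, this identity and the $\pi$-$\lambda$ theorem give Property~\eqref{item-markov}.
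\medskip

\noindent\textit{Property~\eqref{item-hit}: Hitting distributions.}
By~\eqref{eqn-intervals}, the finitely many numbers $a_{x,1}$ with $x\in\cA$ are distinct. The smallest is $\tau_\cA$, and the corresponding vertex is $X_{\tau_\cA}$. By~\eqref{eqn-conv}, for large $n$ the same vertex minimizes $a^n_{x,1}$ over $\cA$, i.e., it is the first vertex of $\cA$ visited by $X^n$. Bounded convergence and Lemma~\ref{lem-harmonic} give $\EE_z[\phi(X_{\tau_\cA})]=\lim_nh_n(z)=h^\phi(z)$.
\end{proof}

\subsection{Proof of uniqueness}
\label{sec-uniqueness}

Now let $\fw$ be arbitrary and let $X$ be any process with the properties in Theorem~\ref{thm-main}. We will show that Properties~\eqref{item-step} and~\eqref{item-hit} determine what $X$ does inside each finite set.

Since no joint measurability of $X$ has been assumed, we first pass to a convenient version. Call a path $\omega:[0,\infty)\to\VV\cup\{\infty\}$ \textbf{regular} if, for all $t\geq 0$ and $x\in\VV$,
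\begin{equation} \label{eqn-regular}
\omega_t=x\quad\Longleftrightarrow\quad\text{the closure of $\omega^{-1}(x)$ contains $[t,t+\ep]$ for some $\ep>0$.}
\end{equation}
Regular paths are right continuous in the sense of Property~\eqref{item-right}, and their time shifts are regular. If $D\subset[0,\infty)$ is countable and dense, then a regular path is at $x$ at time $t$ if and only if it equals $x$ on $D\cap(t,t+\ep)$ for some $\ep>0$. So, on the space of regular paths, the coordinates in $D$ generate the $\sigma$-algebra, the map $(t,\omega)\mapsto\omega_t$ is measurable, and the times $\sigma$ and $\tau_\cA$ are infima over $D$.

By Property~\eqref{item-right}, for $\omega=X$ the right side of~\eqref{eqn-regular} holds for at most one vertex $x$, and it holds for $x=X_t$ if $X_t\in\VV$. Redefine $X_t$ to be this vertex whenever there is one. This does not change the closures in~\eqref{eqn-regular}, so the new path is regular. Nor does it change $\sigma$, $\tau_\cA$, or any value $X_t\in\VV$, so it preserves the law and all six properties. We may thus assume that $X$ is regular. By Property~\eqref{item-fixed} and Fubini's theorem,
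\begin{equation} \label{eqn-null}
\text{a.s.\ the set $\{t:X_t=\infty\}$ has Lebesgue measure zero.}
\end{equation}

\begin{lem} \label{lem-restart}
Let $\tau$ be either $\sigma$ or $\tau_\cA$. Under $\PP_z$, the conditional law of $\{X_{\tau+s}\}_{s\geq0}$ given $(\tau,X_\tau)$ is $\PP_{X_\tau}$.
\end{lem}
\begin{proof}
The time $\tau$ is the first time at which $X$ is in $B$, where $B=\VV\setminus\{z\}$ or $B=\cA$. Let $\tau_j$ be the first multiple of $2^{-j}$ at which $X$ is in $B$. Summing Property~\eqref{item-markov} over the finite values of $\tau_j$ gives
\[
\EE_z\big[f(\tau_j);\,X_{\tau_j}=x,\ X_{\tau_j+s_i}=x_i\ \forall i\big]=\EE_z\big[f(\tau_j);\,X_{\tau_j}=x\big]\,\PP_x[X_{s_i}=x_i\ \forall i]
\]
for bounded continuous $f$, vertices $x,x_1,\dots,x_r$, and times $s_1,\dots,s_r$. By~\eqref{eqn-null} and Fubini's theorem, there is a countable dense set $D\ni0$ such that a.s.\ $X_{\tau+s}\in\VV$ for all $s\in D$. By Property~\eqref{item-right}, a.s.\ $\tau_j\downarrow\tau$, and for each $s\in D$ we have $X_{\tau_j+s}=X_{\tau+s}$ for large $j$. So the identity holds with $\tau$ in place of $\tau_j$ when $s_1,\dots,s_r\in D$. This suffices, as the coordinates in $D$ generate the $\sigma$-algebra.
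\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}, uniqueness]
\textit{Step 1: the walk inside a finite set.}
Let $\cA\subset\VV$ be finite and non-empty. Wait until $X$ is in $\cA$, and record its position $Y_0$ and the time $T_0$ for which it stays at this vertex. Starting from the moment it leaves $Y_0$, repeat the procedure to get $(Y_1,T_1),(Y_2,T_2),\dots$. Apply Lemma~\ref{lem-restart} alternately with $\tau_\cA$ and $\sigma$. Properties~\eqref{item-hit} and~\eqref{item-step} then show by induction that all of these variables are a.s.\ well defined, that $\{Y_j\}$ is a Markov chain on $\cA$ with
\[
\PP_z[Y_0=y]=h^{\one_y}(z)\quad\text{and}\quad\PP_z[Y_{j+1}=y\,|\,Y_j=x]=\sum_{v\sim x}\frac{\fc(x,v)}{\pi(x)}h^{\one_y}(v),
\]
and that given this chain the $T_j$ are independent exponentials with rates $\fw(Y_j)$. Here $\one_y:\cA\to\RR$ is the indicator of $y$.

Since $\fw$ is bounded on $\cA$, a.s.\ $\sum_jT_j=\infty$, so our list contains every visit to $\cA$. Let $Z^\cA$ be the process which spends time $T_0$ at $Y_0$, then time $T_1$ at $Y_1$, and so on. It is obtained from $X$ by deleting the time spent outside $\cA$, and its law depends only on $\GG$, $\fc$, $\fw$, $z$, and $\cA$.
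\medskip

\noindent\textit{Step 2: enlarging the set.}
Take finite sets $\cA_n\uparrow\VV$ and fix $t\geq 0$. Almost surely, $X_t\in\cA_n$ for large $n$ and $X$ is constant on some interval $[t,t+\ep]$. The deletion shifts this interval to the left by $\delta_n:=\operatorname{Leb}\{s\leq t:X_s\notin\cA_n\}$, and $\delta_n\to0$ by~\eqref{eqn-null}. As soon as $\delta_n<\ep$, the shifted interval still contains $t$, so $Z^{\cA_n}_t=X_t$. Hence the finite-dimensional distributions of $X$ are the limits of those of $Z^{\cA_n}$, which were determined in Step 1.
\end{proof}

\begin{remark}
We could have chosen $\cN$ inside any given subsequence. So uniqueness and~\eqref{eqn-fixed} show that, under~\eqref{eqn-summable}, the finite-dimensional distributions of $X^n$ converge to those of $X$ along the full sequence, for every choice of the sets $\VV_n$.
\end{remark}

\section{Application to the free spanning forest}
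\label{sec-ab}

We return to the coupling~\eqref{eqn-conv}. The Aldous--Broder theorem~\cite{Ald,Bro} (see~\cite[Corollary 4.9]{LP}) states that, for random walk on a finite connected graph with conductances, the edges by which the vertices other than the starting point are first entered form a $\fc$-spanning tree.

\begin{proof}[Proof of Proposition~\ref{prop-ab}]
Fix $x\neq z$. The first visit of $X^n$ to $x$ begins when a visit to a neighbor ends, so $a^n_{x,1}=b^n_{y_n,k_n}$ for some $y_n\sim x$ and $k_n\geq 1$. By local finiteness and~\eqref{eqn-intervals}, there is a $K$ with $b_{y,K}>a_{x,1}$ for all $y\sim x$. By~\eqref{eqn-conv}, $k_n<K$ for large $n$, so the pairs $(y_n,k_n)$ range over a finite set.

A pair $(y,k)$ which occurs infinitely often satisfies $b_{y,k}=a_{x,1}$, and by~\eqref{eqn-intervals} at most one pair does so. Therefore $(y_n,k_n)$ is eventually equal to a single pair $(y,k)$, and $X$ is at $y$ on $[a_{y,k},a_{x,1})$. That is, $p(x)=y$ exists, and $X^n$ first enters $x$ from $p(x)$ for all large $n$.

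Whether a given edge is a first-entrance edge depends only on how its two ends are first entered. Hence the first-entrance trees of the walks $X^n$ converge a.s., edge by edge, to $\{\{p(x),x\}:x\neq z\}$. These trees are $\fc$-spanning trees of the graphs $\GG_n$, so their limit has the law of the $\fc$-free spanning forest.
\end{proof}

\end{document}
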